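\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\addr}{\operatorname{addr}}
\newcommand{\word}{\operatorname{word}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\Fill}{\textnormal{\textsc{Fill}}}

\begin{document}
\title{The Approximation Threshold of Scheduling with Conflicts on $m$ Machines Is $\Theta(\sqrt m)$}
\author{Claude}
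\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In scheduling with conflicts, we are given jobs with processing times and a graph on the jobs. The jobs must be run without preemption on $m$ identical machines so that adjacent jobs never overlap, and the makespan is to be minimized. The problem is a special case of resource-constrained scheduling, where each job occupies given amounts of arbitrarily many renewable resources.

We study the approximability of both problems for fixed $m$. The state of the art is the guarantee of $\frac{m+1}{2}$ that Garey and Graham proved for list scheduling in 1975. The known lower bounds are at most logarithmic in $m$.

In this paper, we close this gap up to a constant factor. For every fixed $m\ge100$, it is NP-hard to approximate scheduling with conflicts within any factor below $\lfloor\sqrt m\rfloor/9$. Conversely, both problems admit a deterministic polynomial-time $(4\sqrt m+O(\log m))$-approximation. The hardness proof bounds the extent to which jobs can be nested by comparing a schedule with a critical branching process. The algorithm is a recursive greedy packing procedure.
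\end{abstract}

\section{Introduction}
A family $\F$ of sets is \emph{hereditary} if it is closed under taking subsets. We consider the following problem, in which such a family specifies the jobs that may run together.

\begin{definition}[hereditary scheduling on $m$ machines]\leavevmode
\begin{description}
\item[Input:] A set $J$ of $n$ jobs, processing times $p_j\in\Z_{>0}$, and a hereditary family $\F\subseteq 2^J$ with a polynomial-time membership test. The family contains all singletons, and its members have size at most $m$.
\item[Task:] Assign to each job $j$ a half-open interval $I_j\subseteq[0,\infty)$ of length $p_j$ such that $\{j:\tau\in I_j\}\in\F$ at all times $\tau$. Minimize the \emph{makespan}, that is, the largest right endpoint.
\end{description}
\end{definition}
Since at most $m$ intervals share a point, the jobs can be distributed to $m$ machines afterwards. We call $p_j$ the \emph{length} of $j$, write $p(X)=\sum_{j\in X}p_j$, and denote the optimum makespan by $\OPT$.

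In \emph{resource-constrained scheduling}, $Pm\,|\,res\,|\,C_{\max}$, the input specifies any number of resources with capacities, and a demand of each job for each resource. The family $\F$ consists of the sets of at most $m$ jobs that respect all capacities. In \emph{scheduling with conflicts}, $\F$ consists of the independent sets of size at most $m$ in a given graph on $J$. This models jobs that need exclusive access to shared files or tools, and it is the special case with one resource of capacity one per edge.

Garey and Graham~\cite{GG} proved that list scheduling has a guarantee of $\min\{\frac{m+1}{2},\,s+2-\frac{2s+1}{m}\}$ for $s$ resources. For $s=1$, the ratio has since been lowered to $\frac32+\varepsilon$~\cite{JR}. For general conflict graphs, Even, Halld\'orsson, Kaplan and Ron~\cite{EHKR} gave a $\frac43$-approximation on two machines with lengths in $\{1,2,3\}$, and they proved APX-hardness for lengths in $\{1,2,3,4\}$. To our knowledge, no guarantee of $o(m)$ was known for arbitrary lengths and arbitrary conflict graphs.

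If $m$ is part of the input, the problem contains graph coloring, which rules out a ratio of $m^{1-\varepsilon}$ unless $\mathrm P=\mathrm{NP}$~\cite{Zuckerman}. This argument does not apply to fixed $m$, where $\F$ can be enumerated. In fact, two natural variants are then much easier. The preemptive problem is a linear program with one variable per member of $\F$. The problem with unit lengths, which is NP-hard for $m\ge3$~\cite{BC}, is a set cover problem with sets of size at most $m$. It can thus be approximated within $\ln m+1$~\cite{Johnson}, and for general $\F$, it is hard to approximate within $\ln m-O(\ln\ln m)$~\cite{Trevisan}. We know of no stronger lower bound for arbitrary lengths. Hence, the best possible ratio for fixed $m$ could have been anywhere between logarithmic and linear in $m$.

In this paper, we show that it is of order $\sqrt m$.

\begin{theorem}\label{thm:lower}
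Fix $m\ge100$. Given an instance of scheduling with conflicts on $m$ machines and a number $T$, it is NP-hard to distinguish between $\OPT\le T$ and $\OPT\ge\frac{\lfloor\sqrt m\rfloor}{9}\cdot T$. This holds even if all lengths are polynomially bounded and the conflict graph can be partitioned into at most $m$ cliques.
\end{theorem}

\begin{theorem}\label{thm:upper}
For every fixed $m$, there is a deterministic polynomial-time $(4\sqrt m+4\ln\lceil\sqrt m\,\rceil)$-approximation algorithm for hereditary scheduling on $m$ machines.
\end{theorem}

The guarantee in Theorem~\ref{thm:upper} is below $\frac{m+1}{2}$ for all $m\ge100$. In the instances of Theorem~\ref{thm:lower}, the conflicts alone prevent more than $m$ jobs from running together. Consequently, $\Theta(\sqrt m)$ is also the threshold for interval coloring of vertex-weighted graphs with independence number at most $m$.

The lower bound starts from Feige's hardness result for maximum coverage~\cite{Feige}, in the form used by Feige, Lov\'asz and Tetali~\cite{FLT}. We compose many copies of a coverage instance so that a critical branching process emerges. This idea is due to Halperin et al.~\cite{HKKSW} and to Halperin and Krauthgamer~\cite{HK}, who applied it to the group Steiner tree problem. The new difficulty is heredity. A Steiner tree has to contain all ancestors of its vertices, whereas a schedule may skip any of the copies. We use a masking construction to ensure that skipping helps only when it is done in long stretches.

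The paper has three technical parts. Section~\ref{sec:nested} relates arbitrary schedules to schedules with nested intervals. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Finally, Section~\ref{sec:upper} presents the algorithm and proves Theorem~\ref{thm:upper}.

\section{Nested Schedules}\label{sec:nested}
In this section, we give two ways of making a schedule \emph{nested}, by which we mean that any two of its intervals are disjoint or one contains the other. The first one is used for the algorithm. Let $\bar p_j$ be the smallest power of two that is at least $p_j$.

\begin{proposition}\label{prop:round}
With respect to the lengths $\bar p$, there is a nested schedule of makespan at most $4\cdot\OPT$. Moreover, $\bar p(J)\le 2m\cdot\OPT$.
\end{proposition}
\begin{proof}
Stretch an optimum schedule by a factor of $4$. The interval of $j$ now has length $4p_j\ge2\bar p_j$, so it contains an interval $[i\bar p_j,(i+1)\bar p_j)$ with $i\in\Z$. Run $j$ there. These dyadic intervals are nested, and the schedule is feasible by heredity. The second claim follows from $p(J)\le m\cdot\OPT$.
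\end{proof}

The second one is used for the lower bound.

\begin{proposition}\label{prop:delete}
Let $L>1$. Assume that $J$ is partitioned into levels $1,2,\dots$ such that jobs on the same level have equal length and are pairwise in conflict, and such that the length drops by a factor of at least $L$ from each level to the next. Then every schedule can be made nested by deleting jobs of total length at most $\frac{2}{L-1}\cdot p(J)$.
\end{proposition}
\begin{proof}
Delete each job whose interval has an endpoint of a longer job in its interior. The rest is nested. An endpoint of a job $j$ causes at most one deletion per later level, and these jobs have total length at most $p_j\sum_{i\ge1}L^{-i}=p_j/(L-1)$.
\end{proof}

\section{Lower Bound}\label{sec:lower}
In this section, we prove Theorem~\ref{thm:lower}. Throughout, we set
\[b=\lfloor\sqrt m\rfloor,\qquad \ell=b^2,\qquad \delta=\frac1{18\ell},\]
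and we write $[k]=\{1,\dots,k\}$.

Our instance will have $\ell$ \emph{levels} of jobs, each of total length $1$, which are grouped into $b$ \emph{stages} of $b$ consecutive levels. In the yes-case, all levels can be run in parallel. In the no-case, one job per stage can be run at no cost to the later levels. However, each further job from the same stage commits the schedule to a choice, which acts as one generation of a critical branching process. Such a process survives $b$ generations with probability $O(1/b)$. As a result, only $O(b)$ jobs can run at an average point in time.

\subsection{A Coverage Gap}
The only external result we need is the hardness of label cover. It follows from the PCP theorem~\cite{ALMSS} and parallel repetition~\cite{Raz}, applied to the regular instances of~\cite{Feige}.

\begin{theorem}[\cite{ALMSS,Feige,Raz}]\label{thm:lc}
For every $\eta>0$, there is a constant $\Delta_0$ with the following property. Consider a biregular bipartite graph with sides $V$ and $W$, alphabets $\Sigma_V$ and $\Sigma_W$, and maps $\rho_{vw}\colon\Sigma_V\to\Sigma_W$ for the edges $vw$, where all degrees and alphabet sizes are at most $\Delta_0$. A labeling $\lambda$ satisfies $vw$ if $\rho_{vw}(\lambda(v))=\lambda(w)$. It is NP-hard to distinguish the \emph{yes-case}, where some labeling satisfies all edges, from the \emph{no-case}, where no labeling satisfies more than an $\eta$-fraction of them.
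\end{theorem}

The next lemma is essentially contained in~\cite{Feige,FLT}. We prove it because we need bounded set sizes and frequencies.

\begin{lemma}\label{lem:cover}
There are constants $\eta>0$ and $\Delta$, depending only on $\delta$, such that an instance of Theorem~\ref{thm:lc} can be transformed in polynomial time into a set $U$ and an indexed family $\mathcal S$ of subsets of $U$ as follows. All sets have the same size $q\le\Delta$, each element lies in at most $\Delta$ sets, and $L_0=|U|/q$ is an integer. In the yes-case, some $L_0$ sets partition $U$. In the no-case, every subfamily $\mathcal B$ covers at most a $(1-e^{-|\mathcal B|/L_0}+\delta)$-fraction of $U$.
\end{lemma}
\begin{proof}
Let $\mu_0=\ln(1/\delta)$. Choose an integer $k\ge2$ with $(1-1/k)^{k\mu}\ge e^{-\mu}-\delta/2$ for all $\mu\in[0,\mu_0]$. Set $D=4k\mu_0/\delta$ and $\eta=\delta/(4k^2D^2)$.

The set $U$ consists of all tuples $(w,v_1,\dots,v_k,\varphi)$, where $w\in W$, the $v_i$ are neighbors of $w$ (not necessarily distinct), and $\varphi\colon\Sigma_W\to[k]$. For $v\in V$ and $\lambda\in\Sigma_V$, the set $S_{v,\lambda}$ contains the tuples for which $w$ is adjacent to $v$ and $v_i=v$ holds for $i=\varphi(\rho_{vw}(\lambda))$. If $d_V$ and $d_W$ are the degrees, each set has size $q=d_Vd_W^{k-1}k^{|\Sigma_W|}=|U|/|V|$, so $L_0=|V|$. Each tuple lies in at most $k|\Sigma_V|$ sets.

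If a labeling $\lambda$ satisfies all edges, a tuple lies in $S_{v,\lambda(v)}$ exactly for $v=v_{\varphi(\lambda(w))}$. Hence, these sets partition $U$.

Now, consider the no-case and let $\mu=|\mathcal B|/L_0$. We may assume $\mu\le\mu_0$, as the claim is trivial otherwise. Let $B_v=\{\lambda:S_{v,\lambda}\in\mathcal B\}$. Draw a tuple uniformly at random and set $P_i=\rho_{v_iw}(B_{v_i})$. Each $v_i$ is uniform in $V$, so $\E|B_{v_i}|=\mu$. The tuple is covered if and only if $i\in\varphi(P_i)$ for some $i$. Given $w,v_1,\dots,v_k$ such that the $P_i$ are pairwise disjoint, it is therefore uncovered with probability at least $(1-1/k)^{\sum_i|B_{v_i}|}$. By Jensen's inequality,
\[\Pr[\text{uncovered}]\ge(1-1/k)^{k\mu}-\Pr[\text{the $P_i$ are not pairwise disjoint}].\]
By Markov's inequality, some $|B_{v_i}|$ exceeds $D$ with probability at most $\delta/4$. Let $\beta$ be the probability that $P_1\cap P_2\ne\emptyset$ and $|B_{v_1}|,|B_{v_2}|\le D$. Label each $v$ by a random element of $B_v$. Label each $w$ by projecting a random element of $B_{v'}$ for a random neighbor $v'$. (Use arbitrary labels if the sets are empty.) In expectation, this satisfies at least a $\beta/D^2$-fraction of the edges, so $\beta\le D^2\eta$. Thus, the $P_i$ fail to be disjoint with probability at most $\delta/4+k^2D^2\eta=\delta/2$, and $\Pr[\text{uncovered}]\ge e^{-\mu}-\delta$.
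\end{proof}

\subsection{Cell Systems}
Next, we bring the coverage instance into a form in which the choice of a set can be read off from any two levels.

\begin{lemma}\label{lem:cells}
From the instance of Lemma~\ref{lem:cover}, we can compute in polynomial time sets $\Omega$, $P$ and $Z$ with $L=|Z|\ge37$, and maps $f_{a,\pi}\colon\Omega\to Z$ for $a\in[\ell]$ and $\pi\in P$, with the properties below. We call the sets $f_{a,\pi}^{-1}(z)$ the \emph{cells of level $a$}.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C1} Two cells of distinct levels share at most one element.
\item\label{C2} Pairwise intersecting non-empty cells of pairwise distinct levels have a common element.
\item\label{C3} In the yes-case, there is a set $\Omega^*\subseteq\Omega$ that every $f_{a,\pi}$ maps bijectively onto $Z$.
\item\label{C4} In the no-case, for all $a\in[\ell]$ and $\A\subseteq\Omega$, a uniformly random pair $(\pi,z)\in P\times Z$ satisfies
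\[\Pr[f_{a,\pi}^{-1}(z)\cap\A\ne\emptyset]\le1-(1-1/L)^{|\A|}+\delta.\]
\end{enumerate}
\end{lemma}
For \ref{C2}, we encode sets by points in convex position, as in the constructions of Behrend~\cite{Behrend} and of Ruzsa and Szemer\'edi~\cite{RS}.
\begin{proof}
Greedily assign colors $\col(S)\in[\Delta^2]$ to the members of $\mathcal S$ so that intersecting members get distinct colors. Enumerate the elements of each $S$ as $S[i]$ with $i\in\Z_q$. Number the $n_0=q|\mathcal S|$ pairs $(S,r)\in\mathcal S\times\Z_q$, and let $\gamma(S,r)=(i,i^2)$ for the $i$-th pair. With $N=7\ell n_0^2$, define
\[\Omega=\mathcal S\times\Z_q\times\Z_N^2,\qquad P=\Z_q^{\Delta^2},\qquad Z=U\times\Z_N^2,\]
\[f_{a,\pi}(S,r,\nu)=\big(S[r+\pi_{\col(S)}],\ \nu+a\cdot\gamma(S,r)\big).\]
Then $L=qL_0N^2\ge49$.

\ref{C1}: Let two elements with codes $\gamma$ and $\gamma'$ lie in a common cell on each of the levels $a\ne a'$. Then $(a-a')(\gamma-\gamma')\equiv0\pmod N$. By the size of $N$, we get $\gamma=\gamma'$. So the elements agree in $(S,r)$, and hence also in $\nu$.

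\ref{C2}: First, take three cells on levels $a_1<a_2<a_3$. Let $\gamma_{ij}$ be the code of the element shared by cells $i$ and $j$. The second components of the values $z$ that define these two cells differ by $(a_j-a_i)\gamma_{ij}$. Hence,
\[(a_2-a_1)\gamma_{12}+(a_3-a_2)\gamma_{23}\equiv(a_3-a_1)\gamma_{13}\pmod N.\]
All entries on both sides lie in $[0,N)$, so equality holds in $\Z^2$. As the codes lie on a parabola, all three are equal. Two elements with the same code in the same cell coincide, so the three cells have a common element. Given more cells, the unique common element of the first two thus lies in each of the others.

\ref{C3}: Let $\Omega^*$ consist of the $L$ triples $(S,r,\nu)$ for which $S$ belongs to the partition of $U$. On $\Omega^*$, the first component of $f_{a,\pi}$ determines $S$ and $r$, and the second one then determines $\nu$.

\ref{C4}: Write $z=(u,\nu')$ and fix $\nu'$. Let $x_S$ be the fraction of all $r\in\Z_q$ with $(S,r,\nu'-a\gamma(S,r))\in\A$. Fix $u$ as well. For each $S\ni u$, exactly one triple $(S,r,\nu)$ lies in the cell. Its entry $r$ is a translate of $-\pi_{\col(S)}$, so it belongs to $\A$ with probability $x_S$. These events are independent because the sets containing $u$ have distinct colors. Thus, the cell meets $\A$ with the same probability with which $u$ is covered by a random family $\mathcal B$ that contains each $S$ independently with probability $x_S$. Averaging over $\nu'$, we have $\E|\mathcal B|=|\A|/(qN^2)$. Lemma~\ref{lem:cover} and Jensen's inequality bound the probability in question by
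\[\E\big[1-e^{-|\mathcal B|/L_0}\big]+\delta\le1-e^{-|\A|/L}+\delta\le1-(1-1/L)^{|\A|}+\delta.\qedhere\]
\end{proof}

\subsection{The Scheduling Instance}
Equip $\Omega$ with an arbitrary structure of a cyclic group, written $\oplus$. Level $a$ belongs to stage $\lceil a/b\rceil$, and $e(a)=b\lceil a/b\rceil$ is the last level of that stage.

\begin{definition}[scenario, address, word]
A \emph{scenario} consists of \emph{positions} $\pi_{a,c}\in P$ for $1\le c\le a\le\ell$, \emph{masks} $y_1,\dots,y_\ell\in\Omega$, and \emph{choices} $\omega_1,\dots,\omega_\ell\in\Omega$. Its \emph{$a$-address} consists of the positions $\pi_{a',c}$ with $a'\le a$ and the masks $y_1,\dots,y_{e(a)}$. Its \emph{$a$-word} is $(\omega_1,\dots,\omega_a)$. We denote the number of possible $a$-addresses by $Q_a$. The $0$-address and the $0$-word are empty, and $Q_0=1$.
\end{definition}

\begin{definition}[view]
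For $a\in[\ell]$, the \emph{$a$-view} of a scenario lists
\begin{enumerate}[(i)]
\item the positions $\pi_{a',c}$ with $a'\le a$,
\item the value $f_{a,\pi_{a,c}}(\omega_c)\in Z$ for each $c\le a$, and
\item for each $c\le e(a)$, the sum $y_c\oplus\omega_c$ if $c\le a$ and $c$ is in the same stage as $a$, and the mask $y_c$ otherwise.
\end{enumerate}
\end{definition}

On level $a$, we create one job for each of the $Q_aL^a$ ways to fill such a list with values, and we give it the length $1/(Q_aL^a)$. A scenario \emph{fits} the job if its $a$-view is this list. Two jobs are \emph{compatible} if some scenario fits both, and they are in conflict otherwise.

Each level is a clique in the conflict graph and has total length $1$. The lengths drop by a factor of at least $L$ from level to level. As $\ell$ is constant, the instance has polynomial size, and multiplying by $Q_\ell L^\ell$ turns all lengths into polynomially bounded integers. We keep the unscaled lengths for the analysis.

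\begin{proposition}\label{prop:yes}
In the yes-case, there is a schedule of makespan $1$.
\end{proposition}
\begin{proof}
Consider only scenarios whose choices lie in $\Omega^*$. Call the $a$-address together with the $a$-word the \emph{$a$-prefix}. There are $Q_aL^a$ such prefixes, and all $(a-1)$-prefixes have equally many extensions. So we can subdivide $[0,1)$ recursively into one interval of length $1/(Q_aL^a)$ per $a$-prefix, with the interval of a prefix containing those of its extensions.

The $a$-prefix determines the $a$-view. By \ref{C3}, this is a bijection between $a$-prefixes and jobs on level $a$: the values in (ii) determine the choices, and then (iii) determines the masks. Run each job in the interval of its prefix. At any time, $\ell\le m$ jobs are running, and one scenario fits all of them.
\end{proof}

The no-case relies on two properties of the construction. The second one is the reason for the masks.

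\begin{lemma}\label{lem:helly}
For any set of at least two pairwise compatible jobs, some scenario fits all of them.
\end{lemma}
\begin{proof}
The jobs lie on distinct levels and agree on the positions they list. Fix the positions accordingly. The remaining requirements concern the pairs $(y_c,\omega_c)$ separately. For a given $c$, a job requires nothing, or one of
\[y_c=y,\qquad\quad y_c\oplus\omega_c=v\ \text{ and }\ \omega_c\in C,\qquad\quad y_c=y\ \text{ and }\ \omega_c\in C,\]
where $y,v\in\Omega$ and $C$ is a cell of its level. The requirements of any two jobs can be met together. In particular, all occurring values $y$ are equal, all occurring values $v$ are equal, and the occurring cells are non-empty and pairwise intersect.

Suppose that both a value $y$ and a value $v$ occur. They determine a unique pair $(y_c,\omega_c)$. A job with a cell $C$ prescribes one of the two values and is compatible with a job that prescribes the other one, so $\omega_c\in C$. If at most one of the two values occurs, choose $\omega_c$ in all cells by \ref{C2}, and then choose $y_c$ to match that value.
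\end{proof}

\begin{lemma}\label{lem:determine}
Consider two compatible jobs on levels $a'<a$ of the same stage. All scenarios that fit both have the same $a$-address and the same $a$-word.
\end{lemma}
\begin{proof}
For $c\le a'$, the jobs confine $\omega_c$ to two cells of distinct levels, so $\omega_c$ is unique by \ref{C1}. For $a'<c\le a$, the job on level $a'$ lists $y_c$ and the one on level $a$ lists $y_c\oplus\omega_c$, so $\omega_c$ is unique again. Given the $a$-word, the job on level $a$ determines the $a$-address.
\end{proof}

\subsection{Anchors and Late Jobs}
From now on, we assume the no-case and fix a schedule of makespan $t$. By Proposition~\ref{prop:delete}, it becomes nested after deleting jobs of total length at most $\ell/18$. We only consider the remaining schedule. A job $j$ lies \emph{below} a job $x$ if $I_j\subsetneq I_x$.

\begin{definition}[anchor, late job]
An \emph{anchor} is a job that lies below another job of its own stage. The \emph{depth} of an anchor is one plus the number of anchors below which it lies. A job is \emph{late} if it lies below an anchor of depth $b$ that belongs to an earlier stage.
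\end{definition}

\begin{proposition}\label{prop:early}
The scheduled jobs that are not late have total length at most $3bt$.
\end{proposition}
\begin{proof}
Fix a point in time. At most one running job per stage is not an anchor. At most $b$ running anchors have depth at most $b$. Every other running anchor lies below the running anchor of depth $b$. Unless it is late, it belongs to the same stage as that anchor, which leaves at most $b$ further jobs.
\end{proof}

For each anchor $x$, fix a job $x^\circ$ of the same stage below which it lies. If $x$ is on level $a$, let $\addr(x)$ and $\word(x)$ be the $a$-address and the $a$-word that $x^\circ$ and $x$ determine by Lemma~\ref{lem:determine}.

\begin{proposition}\label{prop:extend}
Let $j$ lie below an anchor $x$ on level $a$. Then some scenario with $a$-address $\addr(x)$ and $a$-word $\word(x)$ fits $j$. If $j$ is an anchor, then $\addr(j)$ extends $\addr(x)$ and $\word(j)$ extends $\word(x)$.
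\end{proposition}
\begin{proof}
The jobs $x^\circ$, $x$, $j$ and, if it is defined, $j^\circ$ all run during $I_j$. By Lemma~\ref{lem:helly}, one scenario fits all of them.
\end{proof}

To count the late jobs, we use the following random experiment. Let $\alpha$ be a uniformly random $\ell$-address, and let $\alpha_a$ be the $a$-address that it extends. Independently, let $\xi_1,\dots,\xi_\ell$ be random subsets of $\Omega$, where the events $\omega\in\xi_c$ are mutually independent and have probability $1/L$ each. A word $(\omega_1,\dots,\omega_a)$ is \emph{present} if $\omega_c\in\xi_c$ for all $c\le a$. An anchor $x$ on level $a$ is \emph{alive} if $\alpha_a=\addr(x)$ and $\word(x)$ is present. Define
\[\sigma=\Pr[\text{some anchor of depth $b$ is alive}].\]

\begin{lemma}\label{lem:late}
On each level, the late jobs have total length at most $\sigma+\ell\delta$.
\end{lemma}
\begin{proof}
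Fix a level $a$, and let $a_0=e(a)-b$ be the number of levels in earlier stages. The total length in question is the probability that a uniformly random job $j$ of level $a$ is late. The list of $j$ contains an $a_0$-address $\beta$. For each $c\le a_0$, it also contains a position $\pi_{a,c}$ and a value $z_c\in Z$, which define a cell $\zeta_c=f_{a,\pi_{a,c}}^{-1}(z_c)$. The address $\beta$ and the pairs $(\pi_{a,c},z_c)$ are uniform and mutually independent.

If $j$ is late, then by Proposition~\ref{prop:extend}, the following event occurs: there is an anchor $x$ of depth $b$ on some level $a'\le a_0$ such that $\beta$ extends $\addr(x)$ and $\word(x)_c\in\zeta_c$ for all $c\le a'$.

We replace the sets $\zeta_c$ by the sets $\xi_c$, one at a time. Once $\beta$ and the sets with indices other than $c$ are fixed, the event either holds regardless of $\zeta_c$, or it states that $\zeta_c$ meets a fixed set $\A\subseteq\Omega$. As $\Pr[\xi_c\cap\A\ne\emptyset]=1-(1-1/L)^{|\A|}$, property \ref{C4} shows that a replacement lowers the probability by at most $\delta$. After all replacements, the probability is at most $\sigma$, because $\beta$ is distributed like $\alpha_{a_0}$.
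\end{proof}

\subsection{Deep Anchors Are Rarely Alive}
An anchor is alive with probability equal to its length, and anchors of equal depth have disjoint intervals. So the alive anchors resemble a branching process with at most one child per individual on average. The next lemma is an analogue of Kolmogorov's estimate for such processes (see~\cite{AN}). We cannot apply that estimate directly, since the schedule can introduce dependencies through shared addresses and shared choices.

\begin{lemma}\label{lem:survive}
We have $\sigma\le5t/b$.
\end{lemma}
\begin{proof}
Add a dummy anchor $x_0$ of level $0$ and depth $0$, with interval $[0,t)$ and with empty address and word. Let $X$ be the set of anchors of depth at most $b$, including $x_0$. For $0\le d\le b$, set $\theta_d=4/(b-d+1)$.

Fix $\tau\in[0,t)$, and let $x(\tau)$ be the deepest member of $X$ that runs at time $\tau$. For $0\le a\le\ell$, let $\hat a$ be the minimum of $a$ and the level of $x(\tau)$, and define
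\[g_a(\tau)=Q_{\hat a}\cdot\one[\addr(x(\tau))\text{ extends or equals }\alpha_{\hat a}].\]
For $Y\subseteq X$ with $x_0\in Y$, let $x$ be the deepest member of $Y$ that runs at time $\tau$. If $x$ has level $c$ and depth $d$, define
\[w_Y(\tau)=\theta_d\,L^{c}\cdot\one[\word(x)\text{ is present}].\]
We study the random variables
\[M(a,Y)=\int_0^tg_a(\tau)\,w_Y(\tau)\,d\tau.\]
We have $M(0,\{x_0\})=\theta_0t$. Moreover, if an anchor $x$ of depth $b$ is alive, then $I_x$ contributes exactly $\theta_b=4$ to $M(\ell,X)$.

We pass from $(0,\{x_0\})$ to $(\ell,X)$ as follows. For $a=1,\dots,\ell$, we first raise the level from $a-1$ to $a$, and then add the members of $X$ on level $a$ to $Y$, one by one. We claim that $\E[e^{-M}]$ never decreases.

\emph{Raising the level.} Given $\alpha_{a-1}$, the address $\alpha_a$ is uniform among its $Q_a/Q_{a-1}$ extensions. Hence, $\E[g_a(\tau)\mid\alpha_{a-1}]=g_{a-1}(\tau)$ for all $\tau$. As $w_Y$ only depends on $\xi=(\xi_1,\dots,\xi_\ell)$, we get $\E[M(a,Y)\mid\alpha_{a-1},\xi]=M(a-1,Y)$. The claim follows from Jensen's inequality.

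\emph{Adding an anchor.} Let $x$ have level $a$ and depth $d$. Let $x'$ be the anchor of depth $d-1$ whose interval contains $I_x$, and let $a'<a$ be its level. Before the step, $x'$ is the deepest member of $Y$ throughout $I_x$. The step only changes the integrand on $I_x$. There, Proposition~\ref{prop:extend} gives $g_a(\tau)=Q_a\cdot\one[\alpha_a=\addr(x)]$. Let $\varepsilon=L^{a'-a}\le\frac14$, and consider the events
\[A=\{x\text{ is alive}\},\qquad B=\{\alpha_a=\addr(x)\text{ and }\word(x')\text{ is present}\}.\]
Since $I_x$ has length $1/(Q_aL^a)$, the step changes $M$ from $M^-+\varepsilon\theta_{d-1}\one_B$ to $M^-+\theta_d\one_A$, where $M^-$ is the integral over $[0,t)\setminus I_x$. Thus, $\E[e^{-M}]$ grows by
\begin{equation}\label{eq:step}
(1-e^{-\varepsilon\theta_{d-1}})\,\E\big[e^{-M^-}\one_B\big]-(1-e^{-\theta_d})\,\E\big[e^{-M^-}\one_A\big].
\end{equation}
As $\word(x)$ extends $\word(x')$, the event $A$ is the intersection of $B$ with the events $\word(x)_c\in\xi_c$ for $a'<c\le a$. These have joint probability $\varepsilon$ and are independent of the rest of the experiment, which determines $B$. Forcing them to occur cannot lower $M^-$, because $M^-$ is non-decreasing in every $\xi_c$. Therefore,
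\[\E\big[e^{-M^-}\one_A\big]\le\varepsilon\,\E\big[e^{-M^-}\one_B\big].\]
For $u\ge0$, we have $\frac{u}{1+u}\le1-e^{-u}\le\frac{u}{1+u/2}$. Together with $1/\theta_{d-1}=1/\theta_d+\frac14$, this yields
\[\frac{1-e^{-\varepsilon\theta_{d-1}}}{\varepsilon}\ge\frac1{1/\theta_{d-1}+\varepsilon}\ge\frac1{1/\theta_d+1/2}\ge1-e^{-\theta_d}.\]
So \eqref{eq:step} is non-negative, which proves the claim. We conclude that
\[(1-e^{-4})\,\sigma\le1-\E\big[e^{-M(\ell,X)}\big]\le1-e^{-\theta_0t}\le\frac{4t}{b+1},\]
and the lemma follows from $4/(1-e^{-4})<5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In the yes-case, $\OPT\le1$ by Proposition~\ref{prop:yes}. In the no-case, consider a schedule of makespan $t$. The total length of all jobs is $\ell=b^2$. We split it into deleted jobs, scheduled jobs that are not late, and late jobs. Proposition~\ref{prop:early} and Lemmas~\ref{lem:late} and~\ref{lem:survive} give
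\[b^2\le\frac{\ell}{18}+3bt+\ell\Big(\frac{5t}{b}+\ell\delta\Big)=\frac{b^2}{9}+8bt.\]
Hence, $t\ge b/9$. Scaling all lengths by $T=Q_\ell L^\ell$ completes the reduction.
\end{proof}

\section{\texorpdfstring{An $O(\sqrt m)$-Approximation}{An O(sqrt m)-Approximation} for Hereditary Scheduling}\label{sec:upper}
In this section, we prove the following trade-off, which implies Theorem~\ref{thm:upper} for $h=\lceil\sqrt m\,\rceil$.

\begin{theorem}\label{thm:tradeoff}
For every integer $h\ge1$, Algorithm~\ref{alg:main} runs in time $n^h$ times a polynomial in the input size and $h$, and its schedule has makespan at most
\[\Big(\frac{2m}{h}+2h-2+4\ln h\Big)\cdot\OPT.\]
\end{theorem}

We work with the rounded lengths $\bar p$. By heredity, the start times we obtain are also feasible for the original lengths.

For $d=h,\dots,1$, the algorithm greedily removes pieces of a schedule in which exactly $d$ jobs run at all times. Heredity then allows us to restrict an optimum schedule to the remaining jobs. Removing large sets first in this way goes back to Johnson~\cite{Johnson}, and Neuwohner~\cite{Neuwohner} uses it to bound the set sizes in hereditary set packing. Our pieces can contain an unbounded number of jobs, so we search for them with a recursive greedy procedure in the spirit of~\cite{Charikar,CP}.

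\begin{definition}[block]
Let $K\in\F$, let $\lambda$ be a power of two, and let $d\ge0$. A schedule of some jobs from $J\setminus K$ \emph{respects $K$} if at all times, the running jobs together with $K$ form a member of $\F$. A \emph{$(K,\lambda,d)$-block} is such a schedule within $[0,\lambda)$ in which exactly $d$ jobs run at every time in $[0,\lambda)$.
\end{definition}

\begin{algorithm}[t]
\DontPrintSemicolon
\lIf{$d=0$}{\Return the empty schedule}
$A\gets\emptyset$, $\tau\gets0$\;
\ForEach{$j\in R$, in order of non-increasing $\bar p_j$}{
 \If{$j\notin A$, $\bar p_j\le\lambda$ and $K\cup\{j\}\in\F$}{
  $B\gets\Fill(K\cup\{j\},\,\bar p_j,\,d-1,\,R\setminus(A\cup\{j\}))$\;
  \If{this call succeeds}{
   start $j$ at time $\tau$, and run $B$ shifted by $\tau$\;
   add $j$ and the jobs of $B$ to $A$, and set $\tau\gets\tau+\bar p_j$\;
   \lIf{$\tau=\lambda$}{\Return the schedule of $A$}
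  }
 }
}
\Return failure\;
\caption{$\Fill(K,\lambda,d,R)$, for $R\subseteq J\setminus K$}\label{alg:fill}
\end{algorithm}

\begin{algorithm}[t]
\DontPrintSemicolon
\KwIn{an instance of hereditary scheduling and an integer $h\ge1$}
\KwOut{a schedule of all jobs}
$R\gets J$\;
\For{$d=h,h-1,\dots,1$}{
 \ForEach{$j\in J$}{
  \If{$j\in R$ and $\Fill(\{j\},\bar p_j,d-1,R\setminus\{j\})$ returns a block $B$}{
   append $j$ to the schedule, with $B$ running in parallel\;
   remove $j$ and the jobs of $B$ from $R$\;
  }
 }
}
\caption{Greedy block packing}\label{alg:main}
\end{algorithm}

\begin{proposition}\label{prop:valid}
A successful call $\Fill(K,\lambda,d,R)$ returns a $(K,\lambda,d)$-block of jobs from $R$. Algorithm~\ref{alg:main} computes a feasible schedule of all jobs within the time bound of Theorem~\ref{thm:tradeoff}.
\end{proposition}
\begin{proof}
When \Fill{} starts a job $j$, both $\tau$ and $\lambda$ are multiples of $\bar p_j$, since the lengths are powers of two and do not increase. As $\tau<\lambda$, we have $\tau+\bar p_j\le\lambda$. The first claim now follows by induction on $d$. In round $d=1$ of Algorithm~\ref{alg:main}, every call succeeds, so all jobs get scheduled. Each round and each call make at most $n$ direct calls to \Fill, and the parameter $d$ drops by one each time. This gives the running time.
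\end{proof}

The key observation is that a failure certifies that no schedule achieves much more than $d^2/2$ parallel jobs on average. Let
\[G(d)=\frac{d^2+3d-2}{2},\qquad\text{so that }G(1)=1\text{ and }G(d)=G(d-1)+d+1.\]

\begin{lemma}\label{lem:fail}
Let $d\ge1$ and assume that $\Fill(K,\lambda,d,R)$ fails. If $X\subseteq R$ has a nested schedule that respects $K$ and lies within an interval of length $\lambda$, then $\bar p(X)\le G(d)\cdot\lambda$.
\end{lemma}
\begin{proof}
We use induction on $d$. Let $A$ and $\tau$ have their values at the end of the call, so that $\bar p(A)=d\tau<d\lambda$. Each $j\in X$ satisfies $\bar p_j\le\lambda$ and $K\cup\{j\}\in\F$. Hence, for each $j\in X\setminus A$, a recursive call was made and failed. If $d=1$, no recursive call fails, so $X\subseteq A$ and we are done.

Let $d\ge2$, and restrict the given schedule to $X\setminus A$. For each inclusion-wise maximal interval, select one job that has this interval, and call it a \emph{root}. The roots have total length at most $\lambda$. For a root $j$, let $X_j$ consist of the other jobs of $X\setminus A$ that run within its interval. By heredity, their schedule respects $K\cup\{j\}$. Since the set $A$ only grows, all of $X_j$ was available to the failed call for $j$. By induction, $\bar p(X_j)\le G(d-1)\cdot\bar p_j$. Summing over the roots, we obtain
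\[\bar p(X)\le\bar p(A)+(1+G(d-1))\cdot\lambda\le G(d)\cdot\lambda.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Let $R_d$ be the set $R$ at the end of round $d$, and let $R_{h+1}=J$. Then $R_1=\emptyset$.

Let $2\le d\le h$. For each $j\in R_d$, the call for $j$ in round $d$ failed, although all of $R_d\setminus\{j\}$ was available to it. Restrict the nested schedule of Proposition~\ref{prop:round} to $R_d$, and select roots as in the proof of Lemma~\ref{lem:fail}. They have total length at most $4\cdot\OPT$. Applying Lemma~\ref{lem:fail} to the jobs within the interval of each root yields
\[\bar p(R_d)\le(1+G(d-1))\cdot4\cdot\OPT=2(d-1)(d+2)\cdot\OPT.\]
Exactly $d$ jobs run at all times in the part of the schedule built in round $d$. Using $\bar p(J)\le2m\cdot\OPT$, we see that the makespan is
\begin{align*}
\sum_{d=1}^h\frac{\bar p(R_{d+1})-\bar p(R_d)}{d}
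&=\frac{\bar p(J)}{h}+\sum_{d=2}^h\frac{\bar p(R_d)}{d(d-1)}\\
&\le\Big(\frac{2m}{h}+\sum_{d=2}^h\Big(2+\frac4d\Big)\Big)\cdot\OPT\\
&\le\Big(\frac{2m}{h}+2h-2+4\ln h\Big)\cdot\OPT.
\end{align*}
Together with Proposition~\ref{prop:valid}, this completes the proof.
\end{proof}

\section{Conclusion}
We have shown that, unless $\mathrm P=\mathrm{NP}$, the best polynomial-time approximation ratio on a fixed number $m$ of machines is $\Theta(\sqrt m)$, both for scheduling with conflicts and for resource-constrained scheduling. Thus, the linear bound of Garey and Graham is not optimal, but the logarithmic guarantee for unit jobs does not extend to arbitrary lengths.

The leading constant remains open; our results place it between $\frac19$ and $4$. They also do not address small values of $m$. In particular, we do not know whether the ratio $\frac32$ on two machines can be improved for arbitrary lengths. Finally, our algorithm takes time $n^{O(\sqrt m)}$, and we leave open whether a ratio of $O(\sqrt m)$ can be reached with a substantially smaller exponent.

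\end{document}
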